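\documentclass[12pt]{amsart}

\usepackage{amssymb,times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bdry}{\partial}
\newcommand{\co}{\colon\thinspace}
\newcommand{\intr}{\operatorname{int}}

\begin{document}

\title{Contact Structures on Open 3-Manifolds via Graph Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V$ be the interior of a compact, irreducible $3$-manifold with a boundary component of nonzero genus. We give a short proof of Tripp's theorem that $V$ carries uncountably many tight contact structures which are isotopic but pairwise non-contactomorphic, and of its overtwisted counterpart. We realize $V$ as the complement of a Legendrian graph in a tight manifold bounded by one torus, and we vary the contact structure by removing a collar of that torus. Bennequin's theorem and a counting argument distinguish the results. The argument uses neither convex surfaces nor any classification of tight contact structures.
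\end{abstract}

\maketitle


\section{Introduction}

On a closed manifold, Gray's theorem shows that the members of a smooth family of contact structures are all contactomorphic. On an open manifold the answer depends on the ends. Eliashberg proved that $\R^3$ has only one tight contact structure \cite{El2}, while $S^1\times\R^2$ has uncountably many, namely the tubes of different sizes around a transverse knot \cite{El1}. Tripp \cite{Tr} extended the second result to irreducible manifolds with an end of nonzero genus. His method was later applied by Mj and Sen \cite{MS} to geometric limits of contact structures on knot complements.

In this paper, we give a simpler proof of Tripp's theorem. As in \cite{Tr}, two contact structures are called {\em isotopic} if they are joined by a one-parameter family of contact structures. The journal version of \cite{Tr} permits spherical ends, and we permit them too.

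\begin{thm}\label{thm: tight}
Let $V$ be the interior of a compact, connected, oriented $3$-manifold $M$ which has a boundary component of nonzero genus. Assume that $M$ is irreducible, or becomes so when its boundary spheres are capped with balls. Then $V$ carries a smooth one-parameter family of tight contact structures in which each contactomorphism type occurs at most countably often. In particular, $V$ carries uncountably many tight contact structures which are isotopic but pairwise non-contactomorphic.
\end{thm}

A contact structure is {\em tight at infinity} if it is tight on the complement of some compact set. The same argument gives Tripp's companion result.

\begin{thm}\label{thm: ot}
Every $V$ as in Theorem~\ref{thm: tight} carries uncountably many overtwisted contact structures which are tight at infinity and isotopic, but pairwise non-contactomorphic.
\end{thm}

Tripp's proof starts by constructing a taut sutured structure on $M$, and from it a tight contact structure with a bypass along $\bdry M$. Convex surface theory and Honda's classification on $T^2\times I$ \cite{Ho} then produce nested surfaces with prescribed slopes. The resulting ends are distinguished up to proper isotopy by their slope at infinity, and the countability of the mapping class group completes the proof. Disconnected boundary requires a further construction.

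We replace these steps by one topological observation: $V$ is the complement of a graph $G$ in the interior of an irreducible manifold $N$ {\em whose boundary is a single torus} (Lemma~\ref{lemma: graph}). Such an $N$ has a tight contact structure given by $dy-z\,dx=0$ on a collar of $\bdry N$. Our manifolds $V_s$ are obtained by deleting $G$ and the part $z\geq s$ of the collar, so they are visibly tight and isotopic. The graph meets each level torus in only one point. Hence $V_t$ contains a closed leaf of every rational slope slightly less than $t$, whereas Bennequin's theorem excludes such a knot from the end of $V_s$ if the slope exceeds $s$ (Lemma~\ref{lemma: obstruction}). Finally, if uncountably many $V_s$ were contactomorphic, then some contactomorphism $V_t\to V_s$ with $t>s$ would be close to the identity on a large compact set, and it would produce the excluded knot (Proposition~\ref{prop: countable}).

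Several ideas are borrowed. Varying a slope on a torus summand of the end, testing it in $S^3$, and deducing Theorem~\ref{thm: ot} by a Lutz twist all come from \cite{Tr}, which builds on \cite{El1}. Lemma~\ref{lemma: obstruction} is a known fact about $T^2\times I$ (compare \cite{Gi, Ho}), for which we include a direct proof. The counting argument is modeled on the one used by DeMichelis and Freedman for exotic $\R^4$'s \cite{DF}. Lemma~\ref{lemma: graph} uses the familiar device of twisting along a curve to retain irreducibility (see, for instance, \cite{RY}); for simple manifolds, Lackenby \cite{La} proves much stronger results on attaching handlebodies. We do not revisit the classification of toric ends in \cite{Tr}, and we use no result of that paper.


\section{Background and Conventions}\label{background}

Our references are \cite{He} for $3$-manifolds and \cite{Ge} for contact geometry. All $3$-manifolds are oriented, and contact structures are positive and cooriented. Contactomorphisms need not preserve coorientations. Graphs are finite and tame, with smooth edges; they may be disconnected and may have isolated vertices. A knot lying in a surface is framed by that surface, and a Legendrian knot is framed by the contact planes.

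Besides the theorems of Darboux and Gray, we use two elementary facts. The characteristic foliation of a closed surface determines the contact structure near it \cite[\S2.5]{Ge}. An arc which is Legendrian near its endpoints is isotopic, relative to its ends, to a $C^0$-close Legendrian arc \cite[\S3.3]{Ge}.

We also quote three theorems. The first is due to Bennequin \cite{Be}.

\begin{thm}\label{thm: bennequin}
In the standard contact $S^3$, the contact framing of a Legendrian unknot is never its Seifert framing.
\end{thm}

The second supplies a single tight contact structure to start from.

\begin{thm}\label{thm: colin}
Let $N$ be a compact, connected, irreducible $3$-manifold whose boundary is a torus. Then $N$ carries a tight contact structure whose characteristic foliation on $\bdry N$ is linear.
\end{thm}

If $\bdry N$ is compressible, then $N$ is a solid torus, and we take a round tube about a Hopf circle in $S^3$. Otherwise this is part of a lemma of Colin \cite[Lemme~4.4 in the arXiv numbering]{Co}, adapted from Honda, Kazez, and Mati\'c \cite{HKM}; see also \cite[Th\'eor\`eme~1.3]{CH}. (Colin's lemma also controls the structure along a given genus-minimizing surface with boundary. Such a surface exists because $H_1(\bdry N;\Q)\to H_1(N;\Q)$ has a kernel, and we make no use of it.) Like the existence theorem quoted in \cite{Tr}, it is obtained by perturbing one of Gabai's cooriented taut foliations \cite{Ga} by the method of Eliashberg and Thurston \cite{ET}.

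The third theorem is due to Wu \cite{Wu}. We only need its consequence that there are finitely many reducible fillings.

\begin{thm}\label{thm: wu}
Let $X$ be a compact, connected, irreducible $3$-manifold, and let $T$ be a torus component of $\bdry X$. If two Dehn fillings of $X$ along $T$ are reducible, then their slopes have geometric intersection number at most $2$.
\end{thm}


\section{An Obstruction in Toric Ends}

Let $T^2=\R^2/\Z^2$ have coordinates $(x,y)$, and give $T^2\times\R$ the contact structure
$$\zeta=\ker(dy-z\,dx),$$
together with the orientation it induces. The level torus $T^2\times\{z\}$ is foliated by Legendrian lines of slope $z$. If $z$ is rational, these lines close up. Since $\bdry_z$ lies in $\zeta$, their contact framing is the framing given by the torus.

\begin{lemma}\label{lemma: obstruction}
Let $q\in\Q$, and let $\ell$ be a simple closed curve of slope $q$ in a level torus of $T^2\times(-\infty,q)$, framed by that torus. Then $\ell$ is not isotopic in $T^2\times(-\infty,q)$, as a framed knot, to any Legendrian knot with its contact framing.
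\end{lemma}

\begin{proof}
Write $q=m/n$ in lowest terms with $n>0$, and choose integers $m'$ and $n'>0$ with $m'n-mn'=1$. For $z<q$, both $m-nz$ and $m'-n'z$ are positive, and their ratio is strictly monotone in $z$. Hence
$$(x,y,z)\longmapsto\Big(\sqrt{m'-n'z}\;e^{2\pi i(ny-mx)},\ \sqrt{m-nz}\;e^{2\pi i(m'x-n'y)}\Big),$$
followed by radial projection, embeds $T^2\times(-\infty,q)$ in $S^3\subset\mathbb{C}^2$. The standard contact form $r_1^2\,d\theta_1+r_2^2\,d\theta_2$ pulls back to a positive multiple of
$$(m'-n'z)(n\,dy-m\,dx)+(m-nz)(m'\,dx-n'\,dy)=dy-z\,dx,$$
so this is a contact embedding. The straight curves of slope $q$ in a level torus go to circles on which $r_1$ and $\theta_1$ are constant. They bound the pairwise disjoint disks $\{\theta_1=\text{const},\ r_2\leq\text{const}\}$. Thus $\ell$ becomes an unknot with its Seifert framing, and Theorem~\ref{thm: bennequin} applies.
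\end{proof}


\section{Proof of Theorem~\ref{thm: tight} and Theorem~\ref{thm: ot}}

Let $M$ and $V$ be as in Theorem~\ref{thm: tight}. We begin by trading all the ends of $V$ for one torus and one graph.

\begin{lemma}\label{lemma: graph}
There exist a compact, connected, irreducible $3$-manifold $N$ bounded by a torus, and a graph $G\subset N$ meeting $\bdry N$ in a single univalent vertex, such that $V$ is diffeomorphic to $\intr N\setminus G$.
\end{lemma}

\begin{proof}
A spherical end is obtained by deleting a point, which we can add to $G$ as an isolated vertex. So assume that $M$ is irreducible and that $\bdry M$ contains no spheres.

Fix a component $\Sigma$ of $\bdry M$, of genus $g$. Along $\Sigma$, glue on a copy of $T^2\times[0,1]$ with $g-1$ one-handles attached to one side. Along every other component, glue on a handlebody. Let $W$ be the union of the added pieces, each of which is irreducible. Then $N=M\cup W$ is bounded by a torus. Moreover, $W$ is a regular neighborhood of $\bdry N\cup G$, where $G$ consists of one bouquet of circles in each piece, together with an arc from $\bdry N$ to the bouquet in the first piece. (That bouquet is a point if $g=1$.) Hence $\intr N\setminus G\cong V$ for every choice of gluing map. It remains to choose the gluing map so that $N$ is irreducible. Start with an arbitrary one.

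We first cut each component $S$ of $\bdry M$ into pairs of pants or an annulus, using curves $\gamma_i$ that are rationally homologically nontrivial in both $M$ and $W$. To do so, begin with any such decomposition by nonseparating curves. The kernels of the maps from $H_1(S;\Q)$ to $H_1(M;\Q)$ and $H_1(W;\Q)$ are isotropic for the intersection form, so they are proper subspaces. Finitely many proper subspaces cannot cover $H_1(S;\Q)$, and every primitive class contains a simple closed curve. Thus there is a simple closed curve $\delta\subset S$ which lies in neither kernel and has $\gamma_i\cdot\delta\neq0$ for all $i$. Twisting $k$ times along $\delta$ sends $[\gamma_i]$ to $[\gamma_i]+k(\gamma_i\cdot\delta)[\delta]$, and this class lies in each kernel for at most one $k$. For large $k$, the twisted curves are as required.

Let $X$ be the exterior in $N$ of all the curves $\gamma_i\subset\bdry M$. The surface $F=X\cap\bdry M$ cuts $X$ into copies of $M$ and $W$. Every essential simple closed curve in $F$ is parallel to some $\gamma_i$, so $F$ is incompressible on both sides. Since $M$ and $W$ are irreducible, the usual innermost disk argument isotopes any sphere in $X$ off $F$, after which it bounds a ball. Therefore $X$ is irreducible.

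Let $\mu_i$ be the meridian of $\gamma_i$ and let $\lambda_i$ be the longitude given by $\bdry M$. Fill the corresponding tori of $\bdry X$ one at a time, along slopes $\mu_i+k_i\lambda_i$. By Theorem~\ref{thm: wu}, at each step all but at most three integers $k_i$ preserve irreducibility. The resulting irreducible manifold is again $M\cup W$, with the gluing map changed by powers of the Dehn twists along the $\gamma_i$.
\end{proof}


\subsection{Construction of the contact structures}

Fix $N$ and $G$ as in Lemma~\ref{lemma: graph}, and let $\xi$ be a tight contact structure on $N$ given by Theorem~\ref{thm: colin}. The next lemma places a neighborhood of $\bdry N\cup G$ inside the model $(T^2\times\R,\zeta)$.

\begin{lemma}\label{lemma: model}
After an isotopy of $G$, the following hold.
\begin{enumerate}
\item There is a collar $C=T^2\times[a,b]$ of $\bdry N=T^2\times\{b\}$ on which $\xi=\zeta$, and $G\cap C=\{p\}\times[a,b]$ for some $p\in T^2$.
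\item There are an open neighborhood $U$ of $C\cup G$ and a contact embedding $j\co(U,\xi)\to(T^2\times\R,\zeta)$ which is the identity on $C$ and maps $U\setminus C$ into $T^2\times(-\infty,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic foliation of $\bdry N$ is linear, so a collar of $\bdry N$ is contactomorphic to a one-sided neighborhood of a level torus in $(T^2\times\R,\zeta)$. The symmetry $(x,y,z)\mapsto(x,-y,-z)$ of $\zeta$ lets us assume that it is the lower side. A thin collar meets $G$ in one arc, which we straighten to a vertical segment. Taking $C$ slightly thinner still gives (1). We coorient $\zeta$ to agree with $\xi$ on $C$.

The vertical segment is Legendrian. Near each interior vertex, choose Darboux coordinates with contact form $dw+u\,dv-v\,du$, and arrange that the edges are rays in the plane $w=0$. These rays are Legendrian as well. Legendrian approximation of the remaining arcs makes all of $G$ Legendrian.

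Define $j$ to be the identity near $C$. On small neighborhoods of the interior vertices, let it be a coorientation-preserving contact embedding onto disjoint balls far below $C$. By Legendrian approximation, extend $j$ along the edges to a Legendrian embedding of $G$ with $j(G\setminus C)\subset\{z<a\}$.

The rest is the proof of the Legendrian neighborhood theorem. At a point of an edge, consider the linear isomorphisms that extend the derivative of $j|_G$ and carry $\xi$ to $\zeta$, preserving orientation and coorientation. They form a nonempty convex set. So $j$ extends to a smooth embedding of a neighborhood of $C\cup G$ whose derivative has these properties along $G$, and which is unchanged near $C$ and the vertices. Choose contact forms $\alpha_0$ for $\xi$ and $\alpha_1$ for $j^*\zeta$ which are equal at all points of $G$, and near $C$ and the vertices. Along $G$, both $d\alpha_0$ and $d\alpha_1$ are positive on $\xi$, so the forms $(1-\tau)\alpha_0+\tau\alpha_1$, $\tau\in[0,1]$, are contact near $C\cup G$. Gray's vector field for this path vanishes wherever $\alpha_0=\alpha_1$. Its flow is therefore defined near $C\cup G$, fixes this set, and corrects $j$ to a contact embedding. Shrinking the neighborhood gives (2).
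\end{proof}

For $a<s\leq b$, set
$$V_s=N\setminus\big(G\cup(T^2\times[s,b])\big),$$
and identify $V$ with $V_b=\intr N\setminus G$. Let $\chi\co[a,b]\to[0,1]$ be a smooth function that is $0$ near $a$ and $1$ near $b$. Fix $c\in(a,b)$ so close to $b$ that $(b-c)\chi'<1$. For $s\in(c,b)$, the formula
$$h_s(x,y,z)=\big(x,\,y,\,z-(b-s)\chi(z)\big),$$
extended by the identity outside $C$, defines a diffeomorphism $h_s\co V\to V_s$ depending smoothly on $s$. Thus any contact structure $\eta$ on $N$ gives a smooth family $h_s^*\eta$ of contact structures on $V$, and $(V,h_s^*\eta)$ is contactomorphic to $(V_s,\eta)$.


\subsection{Distinguishing the contact structures}

Both theorems follow from the next statement, in which tightness plays no role.

\begin{prop}\label{prop: countable}
Let $\eta$ be a contact structure on $N$ which agrees with $\xi$ near $C\cup G$, and let $Z$ be any contact $3$-manifold. Then $(V_s,\eta)$ is contactomorphic to $Z$ for at most countably many $s\in(c,b)$.
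\end{prop}

\begin{proof}
Shrink $U$ so that $\eta=\xi$ on $U$. Suppose that there are contactomorphisms $\psi_s\co V_s\to Z$ for all $s$ in an uncountable set $A\subset(c,b)$. Each $V_s$ contains $V_c$. The space of smooth maps $V_c\to Z$, with the topology of $C^1$ convergence on compact sets, has a countable base.

We claim that, for some $s\in A$, every neighborhood of $\psi_s|_{V_c}$ contains a map $\psi_t|_{V_c}$ with $t\in A$ and $t>s$. Otherwise, each $\psi_s|_{V_c}$ lies in a basic open set $B_s$ containing no such map. Then $B_s\neq B_t$ whenever $s<t$, so $A$ is countable. This proves the claim. Fixing such an $s$, we obtain contactomorphisms
$$\phi=\psi_s^{-1}\circ\psi_t\co V_t\longrightarrow V_s,\qquad t>s,$$
whose restrictions to $V_c$ come arbitrarily close to the inclusion.

Put $K=N\setminus U$ and $O=N\setminus(C\cup G)$. Then $K$ is compact, $O$ is open, and $K\subset O\subset V_c$. Let $P\subset V_c$ be the compact surface obtained from $T^2\times\{a\}$ by removing an open disk about $(p,a)$. If $\phi$ is close enough to the inclusion, then:
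\begin{enumerate}
\item $\phi(O)$ contains $K$;
\item $j\circ\phi|_P$ is isotopic to the inclusion of $P$, through embeddings in $T^2\times(-\infty,s)$.
\end{enumerate}
For (1), cover $K$ by finitely many coordinate balls, each inside a larger concentric closed ball in $O$. By Brouwer's theorem, a map close to the identity on the larger ball has the smaller ball in its image. For (2), note that $j\circ\phi|_P$ is $C^1$-close to the inclusion, and interpolate linearly. Fix one such $\phi$ and the corresponding $t$.

The set
$$Y=V_t\cap C=(T^2\setminus\{p\})\times[a,t)$$
is disjoint from $O$. Since $\phi$ is injective, (1) shows that $\phi(Y)$ misses $K$, and hence lies in $U\cap V_s$. By Lemma~\ref{lemma: model}, we therefore have a contact embedding
$$\Phi=j\circ\phi\co(Y,\zeta)\longrightarrow(T^2\times(-\infty,s),\zeta).$$

Choose a rational number $q$ with $s<q<t$, and a closed leaf $L$ of $T^2\times\{q\}$ which misses $(p,q)$. Its contact framing is its torus framing. Slide $L$ down to level $a$, and then push it away from $(p,a)$ into $P$. This is an isotopy of framed knots in $Y$ from $L$ to a curve $\ell\subset P$ of slope $q$, framed by $P$. Applying $\Phi$, we see that the Legendrian knot $\Phi(L)$, with its contact framing, is isotopic to $\Phi(\ell)$, framed by $\Phi(P)$. By (2), the latter is isotopic to $\ell$, framed by $P$. Both isotopies take place in $T^2\times(-\infty,s)\subset T^2\times(-\infty,q)$. This contradicts Lemma~\ref{lemma: obstruction}.
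\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: tight}]
The contact structures $h_s^*\xi$, $s\in(c,b)$, form a smooth family on $V$, so they are all isotopic. They are tight because each $(V_s,\xi)$ is an open subset of $(N,\xi)$. By Proposition~\ref{prop: countable} with $\eta=\xi$, each contactomorphism type occurs for at most countably many $s$. Hence uncountably many types occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: ot}]
Choose a closed ball $B\subset N$ disjoint from $C\cup G$. Let $\eta$ be obtained from $\xi$ by a Lutz twist along a transverse knot in $B$, supported in $B$ \cite[\S4.3]{Ge}. Each member of the smooth family $h_s^*\eta$ has an overtwisted disk in $B$, and agrees with the tight structure $h_s^*\xi$ outside $B$. By Proposition~\ref{prop: countable}, this family also contains uncountably many contactomorphism types.
\end{proof}


\end{document}
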